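# Fluctuation Theory of Capillary Waves at the Nematic-Isotropic Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the capillary wave spectrum of a nematic-isotropic interface with planar anchoring beyond mean-field theory. Thermal director fluctuations add a term $Bk_{\rm B}Tq^4\ln q$ to the inverse spectrum, even if the molecular forces are short ranged. The bending rigidity therefore diverges logarithmically at long wavelengths. The coefficient $B$ depends only on the direction of the wave and on ratios of elastic constants. It receives no corrections from higher orders of perturbation theory and does not depend on the choice of dividing surface. Perpendicular to the director, where the logarithm is the leading correction to simple capillary wave theory, we obtain $B$ in closed form for arbitrary elastic constants. For equal splay and twist constants, we obtain it in every direction. These formulas determine when the long-wavelength rigidity is negative.

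## I. Introduction

The interface between a nematic (N) and an isotropic (I) liquid couples two kinds of soft modes. One is the displacement $h(x,y)$ of the interface. The other is the rotation of the director $\mathbf n$, which the interface anchors. In fluids of elongated repulsive particles the anchoring is planar, and we take the bulk director along $y$.

If only the interfacial area mattered, the inverse spectrum

$$\Sigma(\mathbf q)=\frac{k_{\rm B}T}{\langle|h(\mathbf q)|^2\rangle}\tag{1}$$

would equal $\gamma q^2$, where $\gamma$ is the interfacial tension. Akino, Schmid and Allen [1] tested this in simulations of repulsive ellipsoids. They found an anisotropic spectrum, with the largest amplitudes perpendicular to the director, which appeared to become isotropic at small $q$. Interpreting the data through $\Sigma=\gamma q^2+\delta q^4$, they inferred a negative bending rigidity $\delta$. The anisotropy was later also seen for hard rods [2].

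The most complete theory known to us is that of Elgeti and Schmid [3], reviewed in Ref. [4]. Minimizing Frank and Landau-de Gennes free energies at fixed $h$, they obtained

$$\Sigma=\gamma q^2+\hat q_y^2\,[C_3(\hat{\mathbf q})q^3+C_4(\hat{\mathbf q})q^4+\cdots],\tag{2}$$

with $\hat{\mathbf q}=\mathbf q/q$. The cubic term is Berreman's elastic energy of a grooved surface [5], whose dependence on the saddle-splay constant was studied by Fukuda *et al.* [6]. According to Eq. (2), the nematic has no effect on waves perpendicular to the director.

Minimization leaves out the entropy of the director fluctuations, which depends on the shape of the boundary. This entropy produces long-range forces between walls [7], and nonanalytic deformation energies are known for a scalar field at an undulating boundary [8,9]. The scalar results do not cover the NI interface. The director has two components with different stiffnesses, their boundary conditions rotate with the surface normal, and the state about which they fluctuate is itself distorted.

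Here we take these effects into account and show that

$$\boxed{\;\Sigma(\mathbf q)=\gamma q^2+A(\hat{\mathbf q})\,q^3+B(\hat{\mathbf q})\,k_{\rm B}T\,q^4\ln(qa)+O(q^4)\;}\tag{3}$$

where $a$ is a short-distance cutoff. The logarithmic term, with coefficients given in Eqs. (19) and (26), is to our knowledge new. A term of the same form occurs at liquid-vapour interfaces with van der Waals forces [10]. In Eq. (3) it arises without any long-range interaction between the molecules.

The next section defines the model. Section III identifies the contributions to Eq. (3) and shows that the choice of dividing surface does not affect $B$. The coefficients are derived and discussed in Sec. IV.

## II. Model and Notation

We consider a uniaxial, achiral nematic with short-range interactions, at coexistence with its isotropic phase and without external fields. As usual, we assume that $h$ and $\mathbf n$ are the only soft variables. Density fluctuations, biaxiality, defects and overhangs then only contribute to the coefficients of a local free energy. Our results concern the perturbative long-wavelength expansion of this continuum theory.

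The nematic occupies $z>h$, and the unit normal $\boldsymbol\nu$ points into it. The curvature tensor is $C_{ab}\simeq\partial_a\partial_bh$. On the interface we use the frame $(\mathbf t,\mathbf n,\boldsymbol\nu)$, which reduces to $(\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z})$ in the flat state. Fourier modes are normalized so that $\int h^2\,dx\,dy=\sum_{\mathbf q}|h(\mathbf q)|^2$. The free energy is

$$\begin{aligned}\mathcal F={}&\frac12\int dV\left[K_1(\nabla\cdot\mathbf n)^2+K_2(\mathbf n\cdot\nabla\times\mathbf n)^2+K_3|\mathbf n\times\nabla\times\mathbf n|^2\right]\\&+\int dA\left[\gamma+c_0\,{\rm tr}\,C-\tfrac12K_sC_{nn}\right]+\cdots,\end{aligned}\tag{4}$$

with $\mathbf n\cdot\boldsymbol\nu=0$ on the interface.

The quantities ${\rm tr}\,C$ and $C_{nn}=\boldsymbol\nu\cdot(\mathbf n\cdot\nabla)\mathbf n$ are the only surface scalars with one derivative that are even under both $\mathbf n\to-\mathbf n$ and $\mathbf t\to-\mathbf t$. The saddle-splay energy integrates to a multiple of $C_{nn}$ and is included in $K_s$. The dots stand for surface terms with at least two derivatives and bulk terms with at least four.

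The constraint does not require infinitely strong anchoring. A tilt $\psi=\mathbf n\cdot\boldsymbol\nu$ costs $W\psi^2/2$ and couples linearly to the elastic torque, which contains one derivative. Eliminating $\psi$ produces surface terms with two or more derivatives, which are among the dots. The cutoff $a$ must therefore be at least of the order of the extrapolation length $K_i/W$.

## III. Power Counting and the Dividing Surface

We first integrate out the director at fixed $h$. Contributions proportional to positive powers of $1/a$ renormalize the coefficients in Eq. (4). We absorb them, so that $\gamma$, $K_i$ and $K_s$ denote the macroscopic values. This leaves

$$\mathcal F_{\rm eff}[h]=\mathcal F_{-1}+\mathcal F_0+\mathcal F_1+\cdots.\tag{5}$$

When the surface is dilated by a factor $s$, the term $\mathcal F_j$ scales as $s^{1-j}$, up to logarithms. Each director loop raises $j$ by one, because it carries the length $k_{\rm B}T/K_i$. The first three terms are as follows.

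- $\mathcal F_{-1}$ is $\gamma$ times the area.
- $\mathcal F_0$ is the minimum over $\mathbf n$ of the other terms displayed in Eq. (4).
- $\mathcal F_1$ consists of the two-derivative surface terms, evaluated at this minimum, and of $\frac12k_{\rm B}T\ln\det\mathcal H$, where $\mathcal H$ is the Hessian with respect to $\mathbf n$.

Next we integrate over $h$, counting powers as in Ref. [11]. A vertex of $\mathcal F_j$ with $m$ legs has degree $m+1+j$ in the wavevectors. A propagator has degree $-2$, and a loop integration has degree $2$. A graph for $\Sigma$ with $I$ internal lines has $\sum m=2I+2$. If it contains $N$ loops, its degree is therefore

$$2+2N+\sum_{\rm vertices}(1+j).\tag{6}$$

Degrees two and three come only from the quadratic parts of $\mathcal F_{-1}$ and $\mathcal F_0$. Degree four comes from the quadratic part of $\mathcal F_1$ and from one-loop graphs with area vertices alone.

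The area is even in $h$, so the only such graph is the tadpole of the quartic vertex. It equals a constant times $q^2$ and is absorbed in $\gamma$. The local terms of $\mathcal F_1$ give $q^4$ times a function of $\hat{\mathbf q}$. Hence a term $q^4\ln q$ can only come from $\ln\det\mathcal H$, and its one-loop coefficient is exact.

To expand the determinant to second order in $h(\mathbf q)$, we flatten the boundary by a change of coordinates that decays exponentially in $z$. The first-order director distortion also decays exponentially. The laterally uniform second-order distortion enters linearly and drops out by the symmetry $y\to-y$, $\mathbf n\to-\mathbf n$.

There remain integrals over a lateral wavevector $\mathbf p$ with one or two half-space propagators, bounded by constants times $1/|\mathbf p|$ and $1/|\mathbf p+\mathbf q|$. These singularities are integrable in two dimensions, so the system size does not enter. By dimensional analysis, $\ln a$ can then appear only in the combination $\ln(qa)$. This establishes the form (3).

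It also shows that $B$ can be read off from the logarithmic ultraviolet divergence. For an elliptic boundary problem in three dimensions, this divergence is a local surface integral [12]:

$$\mathcal F_{\log}=-\frac{k_{\rm B}T}{2}\ln\frac1{qa}\int dA\,\mathcal B,\qquad \int dA\,\mathcal B=\sum_{\mathbf q}B\,q^4|h(\mathbf q)|^2+O(h^3).\tag{7}$$

We shall use one published formula for $\mathcal B$. Let $\mathcal H=-(D^2+E)$, where $D$ is a covariant derivative and indices are contracted with a metric $g$. Impose $\Pi_-\xi=0$ and $(D_\nu+S)\Pi_+\xi=0$, with complementary projectors $\Pi_\pm$, and put $\chi=\Pi_+-\Pi_-$. The term of order $\tau^0$ in ${\rm Tr}\,e^{-\tau\mathcal H}$ is $\int dA_g\,P/(1536\pi)$, where (Ref. [12], Sec. 5.3)

$$\begin{aligned}P={\rm tr}\big\{&96\chi E+16\chi R+8\chi R_{a\nu a\nu}+(13\Pi_+-7\Pi_-)(L_{aa})^2\\&+(2\Pi_++10\Pi_-)L_{ab}L_{ab}+96SL_{aa}+192S^2-12D_a\chi D_a\chi\big\}.\end{aligned}\tag{8}$$

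Here $a,b$ label orthonormal tangent directions, $R$ denotes the curvature of $g$, and $L$ is the extrinsic curvature, positive for a ball. Since $\ln\det\mathcal H=-\int_{a^2}d\tau\,\tau^{-1}{\rm Tr}\,e^{-\tau\mathcal H}$, we have

$$\mathcal B\,dA=\frac{P\,dA_g}{768\pi}.\tag{9}$$

Finally, we consider the dividing surface. The coefficient of $q^4$ is known to depend on how interfacial and bulk fluctuations are separated [13]. Two local prescriptions that respect rigid motions differ by a normal displacement $\alpha_0+\alpha_1{\rm tr}\,C+\alpha_2C_{nn}+\cdots$ and by short-range noise.

At coexistence the displacement produces no volume term. It changes $c_0$ by $\pm\gamma\alpha_0$ and otherwise generates surface terms with at least two derivatives. The constant $c_0$ does not enter $A$ or $B$, because $\int dA\,{\rm tr}\,C$ contains neither the director nor a term quadratic in $h$. The noise adds a constant to $\langle|h(\mathbf q)|^2\rangle$, and thus $O(q^4)$ to $\Sigma$. All such prescriptions therefore give the same $\gamma$, $A$ and $B$.

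## IV. Results

**First, we need the minimizing director field.** This part follows Refs. [3,6]. Write $\mathbf n\simeq(u,1,v)$, $d=\partial_xu+\partial_zv$ and $c=\partial_zu-\partial_xv$. To second order,

$$\mathcal F_0=\frac12\int dV\left[K_1d^2+K_2c^2+K_3\big((\partial_yu)^2+(\partial_yv)^2\big)\right]-\int dA\,fu,\tag{10}$$

with $f=K_s\partial_x\partial_yh$ and $v=\partial_yh$ at $z=0$. Setting $\omega^2=K_3q_y^2$, we find

$$\omega^2u=K_1\partial_xd+K_2\partial_zc,\qquad\omega^2v=K_1\partial_zd-K_2\partial_xc,\qquad K_2c|_{z=0}=-f.\tag{11}$$

Thus $d\propto e^{-\lambda_1z}$ and $c\propto e^{-\lambda_2z}$, where $\lambda_i^2=q_x^2+\omega^2/K_i$. On the interface,

$$K_1d=-\frac{\omega^2+K_sq_x^2}{\lambda_1}\,v,\qquad u=g_0f-\frac{iq_x}{\lambda_1}v,\qquad g_0=\frac{\lambda_2-q_x^2/\lambda_1}{\omega^2}.\tag{12}$$

The minimum energy is $-\frac12\int dA\,(K_1dv+fu)$, which gives

$$Aq^3=\frac{(\omega^2+K_sq_x^2)^2-K_s^2q_x^2\lambda_1\lambda_2}{K_3\lambda_1}.\tag{13}$$

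For $K_s=0$ this is the sharp-interface result of Ref. [3]. It vanishes at $q_y=0$ for every $K_s$.

**Next, we calculate $B$ perpendicular to the director, for arbitrary elastic constants.** For $h=h(x)$, the interface is a cylinder over a curve with arc length $s$ and curvature $C(s)$. The uniform state $\mathbf n=\hat{\mathbf y}$ is an exact solution. Its fluctuations are vectors $\boldsymbol\xi$ in the $xz$ plane with $\boldsymbol\xi\cdot\boldsymbol\nu=0$ on the boundary. Their energy is the bulk term of Eq. (10) plus $-\frac12K_s\int dA\,C\xi_t^2$.

For $K_1\ne K_2$, Eq. (8) does not apply to this operator. We therefore factorize the determinant at each wavenumber $p_y$ of the fluctuation, and now write $\omega^2=K_3p_y^2$.

At $K_s=0$, the boundary conditions are $\boldsymbol\xi\cdot\boldsymbol\nu=0$ and $c=0$. They are satisfied by gradients of Neumann eigenfunctions of the two-dimensional Laplacian, and by gradients of Dirichlet eigenfunctions rotated through $90^\circ$. By the Helmholtz decomposition these modes are complete, apart from harmonic fields whose eigenvalue $\omega^2$ is independent of the shape. The term in $K_s$ involves only the boundary value $\xi_t$, so Gaussian integration gives

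$$\ln\det\mathcal H=\ln\det(\omega^2-K_1\Delta_{\rm N})+\ln\det(\omega^2-K_2\Delta_{\rm D})+{\rm Tr}\ln(1-K_sCG).\tag{14}$$

Here $G$ is the response of $\xi_t$ to a tangential boundary force at $K_s=0$.

The first two terms are scalar problems. Rescaling $y$ makes them isotropic and multiplies the area by $\sqrt{K_i/K_3}$. Equation (8) gives $P=15C^2$ for the Neumann problem and $P=3C^2$ for the Dirichlet problem. Together they contribute

$$B^{(0)}=\frac{5\sqrt{K_1}+\sqrt{K_2}}{256\pi\sqrt{K_3}}.\tag{15}$$

To find $G$, let $\Lambda_i$ map the boundary value of a decaying solution of $K_i\Delta\phi=\omega^2\phi$ to $-\partial_\nu\phi$. Equations (11) hold on the curved boundary with $(\partial_x,\partial_z)$ replaced by $(\partial_s,\partial_\nu)$. With $v=0$ they give $K_1d=\Lambda_1^{-1}\partial_sf$, and hence

$$G=\omega^{-2}\left(\Lambda_2+\partial_s\Lambda_1^{-1}\partial_s\right).\tag{16}$$

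Let $p$ be the wavenumber along $s$, and $\lambda_i^2=p^2+\omega^2/K_i$. At large $(p,\omega)$, the first correction to $\Lambda_i=\lambda_i$ is local and linear in $C$, so it can be found on a disk. For radius $R$ and angular index $m=pR$, the radial equation gives

$$\partial_R\Lambda_i+\Lambda_i^2+\Lambda_i/R=m^2/R^2+\omega^2/K_i.$$

One iteration yields $\Lambda_i=\lambda_i-C\omega^2/(2K_i\lambda_i^2)+\cdots$. Therefore

$$G=g_0-\frac C2\left(\frac1{K_2\lambda_2^2}+\frac{p^2}{K_1\lambda_1^4}\right)+\cdots,$$

where $g_0$ is given by Eq. (12) with $q_x$ replaced by $p$.

The logarithmic divergence of the last term of Eq. (14) comes from its part of degree $-2$ in $(p,\omega)$. That part is $C^2\Phi$, with

$$\Phi=\frac{K_s}2\left(\frac1{K_2\lambda_2^2}+\frac{p^2}{K_1\lambda_1^4}\right)-\frac{K_s^2}2g_0^2.$$

By homogeneity, the divergent part of the integral is

$$\int\frac{dp\,dp_y}{(2\pi)^2}\,\Phi=\frac{\ln(1/qa)}{2\pi^2\sqrt{K_3}}\int_{-\infty}^\infty dp\,\Phi\big|_{\omega=1}.$$

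Comparison with Eq. (7) gives

$$B_\perp=B^{(0)}-\frac{K_s}{8\pi\sqrt{K_3}}\left(\frac2{\sqrt{K_2}}+\frac1{\sqrt{K_1}}\right)+\frac{K_s^2J}{4\pi^2\sqrt{K_3}},\tag{17}$$

where $J=\int dp\,(\lambda_2-p^2/\lambda_1)^2$ at $\omega=1$.

To evaluate $J$, set $\alpha=K_1^{-1/2}$ and $\beta=K_2^{-1/2}$. Let $I_m$ be the finite part of $\int dp\,p^{2m}/(\lambda_1\lambda_2)$, obtained by discarding powers of the cutoff. Expanding the square gives $J=\pi\alpha^3-2(I_2+\beta^2I_1)$. Integrating the derivatives of $p\lambda_1\lambda_2$ and $p\lambda_1/\lambda_2$ gives

$$3I_2+2(\alpha^2+\beta^2)I_1+\alpha^2\beta^2I_0=0,\qquad I_1=-\beta^2\int dp\,\frac{\lambda_1}{\lambda_2^3}.$$

The substitution $p=\beta\tan\theta$ then yields $I_0=2\mathcal K/\beta$ and $I_1=-2\beta\mathcal E$. Here $\mathcal K$ and $\mathcal E$ are the complete elliptic integrals $\int_0^{\pi/2}(\sin^2\theta+r\cos^2\theta)^{\mp1/2}d\theta$, and $r=K_2/K_1$. Thus $J=\pi\beta^3j(r)$, with

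$$j(r)=r^{3/2}+\frac4{3\pi}\left[(1-2r)\mathcal E+r\mathcal K\right],\qquad j(1)=1.\tag{18}$$

In terms of $k=K_s/K_2$, our first main result is

$$\boxed{\;B_\perp=\frac1{256\pi}\sqrt{\frac{K_2}{K_3}}\left[1+\frac5{\sqrt r}-32(2+\sqrt r)\,k+64\,j(r)\,k^2\right]\;}\tag{19}$$

Since $A$ vanishes in this direction, the spectrum is

$$\langle|h(q,0)|^2\rangle=\frac{k_{\rm B}T}{\gamma q^2}+B_\perp\left(\frac{k_{\rm B}T}\gamma\right)^2\ln\frac1{qa}+O(1).\tag{20}$$

For given Frank constants, the excess over simple capillary wave theory diverges as $q\to0$, except at no more than two values of $K_s$.

**We now turn to general directions**, taking $K_1=K_2=K$ and leaving $K_3$ and $K_s$ arbitrary. Define $\eta=K_3/K-1$ and $\sigma=1-k$. After an integration by parts, the director energy is

$$\frac K2\int dV\left(|\nabla\mathbf n|^2+\eta|\mathbf b|^2\right)+\frac{K\sigma}2\int dA\,C_{nn},\qquad\mathbf b=(\mathbf n\cdot\nabla)\mathbf n.$$

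From here on, $\mathbf n$ denotes the minimizer. For $\boldsymbol\xi\perp\mathbf n$, let $M\boldsymbol\xi=(\boldsymbol\xi\cdot\nabla)\mathbf n$, and let $D$ be the derivative projected perpendicular to $\mathbf n$. On the interface, the constraint gives $M_{\nu t}=C_{nt}$ and $b_\nu=C_{nn}$. Stationarity gives $M_{t\nu}=\sigma C_{nt}$.

We displace the director along a great circle by $\boldsymbol\xi$. The constraint becomes exactly $\boldsymbol\xi\cdot\boldsymbol\nu=0$. The derivative of the displaced director, transported back to $\mathbf n$, is

$$\partial_i\mathbf n+D_i\boldsymbol\xi-\tfrac12\left[\xi^2\partial_i\mathbf n-(\boldsymbol\xi\cdot\partial_i\mathbf n)\boldsymbol\xi\right]+O(\xi^3).$$

In units of $K/2$, the second-order bulk energy density is therefore

$$|D\boldsymbol\xi|^2+|M^{T}\boldsymbol\xi|^2+(1+\eta)(\mathbf b\cdot\boldsymbol\xi)^2+\eta|D_n\boldsymbol\xi+M\boldsymbol\xi|^2+2\eta\,\mathbf b\cdot D_\xi\boldsymbol\xi-(|\nabla\mathbf n|^2+2\eta b^2)\xi^2.\tag{21}$$

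The surface term is $\sigma(C_{tt}-C_{nn})\xi_t^2$. This is a problem of the type (8), with

$$g^{ij}=\delta^{ij}+\eta n^in^j,\qquad\chi=\mathbf t\mathbf t-\boldsymbol\nu\boldsymbol\nu,\qquad S=-\sigma(C_{tt}-C_{nn}).$$

The determinant of $g$ is constant, and $dA_g=dA/\sqrt{1+\eta}$. Since ${\rm tr}\,\chi=0$, the curvature of $g$ and all multiples of the identity in $E$ drop out of $P$.

The terms of Eq. (21) with one derivative of $\boldsymbol\xi$ are $2\xi_\beta\Gamma^i_{\beta\alpha}D_i\xi_\alpha$, where $\Gamma^i_{\beta\alpha}=\eta(n^iM_{\alpha\beta}+e^i_\beta b_\alpha)$ and the $\mathbf e_\beta$ are transverse unit vectors. The symmetric part of $\Gamma^i$ can be integrated by parts. There is no boundary term, because $\mathbf n\cdot\boldsymbol\nu=\boldsymbol\xi\cdot\boldsymbol\nu=0$. Using the identity $\nabla_\beta b_\alpha=(M^2+D_nM+\mathbf b\mathbf b)_{\alpha\beta}$, we obtain, up to a multiple of the identity,

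$$E=-MM^T-\eta M^TM-(1+\eta)\mathbf b\mathbf b+\eta\left[({\rm tr}M)M+M^2+2D_nM\right]_{\rm sym}.$$

On the interface, $D_a\chi=2C_{at}(\mathbf t\boldsymbol\nu+\boldsymbol\nu\mathbf t)$, and the surface divergence of $\mathbf n$ is $M_{tt}$. Under the surface integral we may thus replace ${\rm tr}(\chi D_nM)$ by $-M_{tt}(M_{tt}-M_{\nu\nu})-2(1+\sigma)C_{nt}^2$. This gives

$$\begin{aligned}{\rm tr}\,\chi E\to{}&(1-\eta)M_{\nu\nu}^2+2\eta M_{tt}M_{\nu\nu}+(1+\eta)(C_{nn}^2-M_{tt}^2-b_t^2)\\&+\left[(1-\eta)(1-\sigma^2)-4\eta(1+\sigma)\right]C_{nt}^2.\end{aligned}\tag{22}$$

The antisymmetric part of $\Gamma^i$ is absorbed into the covariant derivative by completing the square. It adds $\frac12g_{ai}(\Gamma^i_{t\nu}-\Gamma^i_{\nu t})$ to the rate $C_{at}$ at which $\mathbf t$ turns toward $\boldsymbol\nu$. In a frame orthonormal for $g$, the resulting rates are

$$\Omega_t=C_{tt}+\frac\eta2C_{nn},\qquad\Omega_n=\frac{1+\eta+\eta k/2}{\sqrt{1+\eta}}\,C_{nt}.\tag{23}$$

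With this derivative, ${\rm tr}\,D_a\chi D_a\chi=8(\Omega_t^2+\Omega_n^2)$. The extrinsic curvature is the tangential part of $\frac12(gC+Cg-\partial_\nu g)$, where $g_{ij}=\delta_{ij}-\eta n_in_j/(1+\eta)$. In the same frame,

$$L_{tt}=C_{tt},\qquad L_{nn}=C_{nn},\qquad L_{nt}=\frac{1+\eta-\eta k/2}{\sqrt{1+\eta}}\,C_{nt}.\tag{24}$$

Equation (8) now reads

$$P/6=16\,{\rm tr}\,\chi E+(L_{aa})^2+2L_{ab}L_{ab}+16SL_{aa}+32S^2-16(\Omega_t^2+\Omega_n^2).\tag{25}$$

This expression is quadratic in small quantities, so the linear solution (12) suffices:

$$v=e^{-\lambda z}\partial_yh,\qquad u=-\frac\sigma\lambda e^{-\lambda z}\partial_x\partial_yh,\qquad\lambda^2=q^2(1+\eta Y),$$

where $X=\hat q_x^2$ and $Y=\hat q_y^2$. Here $M_{tt}=\partial_xu$, $M_{\nu\nu}=\partial_zv$ and $b_t=\partial_yu$. In units of $q^4|h(\mathbf q)|^2$, the surface integrals are

$$C_{tt}^2\to X^2,\qquad C_{nn}^2\to Y^2,\qquad C_{nt}^2,\ C_{tt}C_{nn}\to XY,$$

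$$M_{\nu\nu}^2\to Y(1+\eta Y),\qquad M_{tt}M_{\nu\nu}\to-\sigma XY,\qquad M_{tt}^2+b_t^2\to\frac{\sigma^2XY}{1+\eta Y}.$$

Inserting these into Eqs. (22)–(25) and using $X+Y=1$, we obtain our second main result,

$$\boxed{\;B(\hat{\mathbf q})=\frac{c_\perp X^2+c_\times XY+c_\parallel Y^2}{128\pi\sqrt{1+\eta}}\;}\tag{26}$$

with

$$\begin{aligned}c_\perp&=-13-16\sigma+32\sigma^2,\\c_\parallel&=35+16\eta-20\eta^2+16\sigma+32\sigma^2,\\c_\times&=22-144\eta-76\eta\sigma-16(5-\eta)\sigma^2-\frac{16(1+\eta)\sigma^2}{1+\eta Y}-\frac{3\eta^2(1-\sigma)^2}{1+\eta}.\end{aligned}$$

The two calculations overlap at $r=1$, $Y=0$. There, Eqs. (19) and (26) both give $(3-48k+32k^2)/(128\pi\sqrt{1+\eta})$. This checks all three coefficients, since the first derivation used Eq. (8) only for scalar Dirichlet and Neumann fields.

**Finally, we discuss the consequences for the bending rigidity.** By Eq. (3),

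$$\delta(\mathbf q)\equiv\frac{\Sigma-\gamma q^2-Aq^3}{q^4}=-B\,k_{\rm B}T\ln\frac1{qa}+O(1).\tag{27}$$

At sufficiently long wavelengths the rigidity is negative if $B>0$ and positive if $B<0$, whichever dividing surface is used.

For waves along the director, minimizing over $\sigma$ gives $c_\parallel\ge33+16\eta-20\eta^2$. Their rigidity thus tends to $-\infty$ for every $K_s$ if $0.06<K_3/K<2.74$. At fixed $\sigma$ and large $K_3/K$, it tends to $+\infty$. For three equal Frank constants, the average of Eq. (26) over directions is $(11+12\sigma^2)/(128\pi)$, so the averaged rigidity always tends to $-\infty$.

For $K_1\ne K_2$ we have not calculated $B$ away from the perpendicular direction. Equation (19) nevertheless suffices for the leading correction in all directions, provided $0<K_s<K_*\equiv4K_1K_2/(K_1+K_2)$. The inequality $2\lambda_1\lambda_2\le\lambda_1^2+\lambda_2^2$ and Eq. (13) give

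$$K_3\lambda_1Aq^3\ge\omega^4+2K_s(1-K_s/K_*)\,q_x^2\omega^2,$$

so $A$ is at least a positive constant times $\hat q_y^2$. Moreover, $\mathcal B$ is local and the amplitudes (12) are smooth in $\hat{\mathbf q}$, so $B$ is smooth. Being even in $q_y$, it equals $B_\perp+O(\hat q_y^2)$. Replacing $B$ by $B_\perp$ in Eq. (3) therefore causes an error smaller than the cubic term by a factor $O(q\ln q)$, uniformly in the direction.

For the ellipsoids of Ref. [1], the measured constants are in the ratio $K_1:K_2:K_3=0.78:0.32:3.61$ [4]. Equation (19) becomes

$$B_\perp\approx3.7\times10^{-4}\,(8.8-84.5\,k+44.8\,k^2).\tag{28}$$

The asymptotic perpendicular rigidity is positive for $0.11\lesssim k\lesssim1.8$ and negative otherwise. We know of no measurement of $K_s$ for this system. It could be extracted from the angular dependence of the cubic term (13), which would leave no free parameter in $B_\perp$.

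The logarithm is numerically small, and the nonuniversal constant in Eq. (27) can exceed it over a wide range of $q$. The universal prediction is the slope $d\delta/d\ln q$. Furthermore, the long-wavelength regime of the ellipsoid fluid is estimated to begin at several thousand particle diameters [4], far beyond the box of Ref. [1]. We therefore do not attribute the deviations measured there to the logarithm, and their sign need not be the asymptotic one.

In summary, we have extended the long-wavelength expansion of the NI capillary wave spectrum to its first term beyond mean-field theory. Director fluctuations affect even the waves that leave the mean director undistorted. Generically, the interface has no finite bending rigidity in the limit $q\to0$. The rigidity instead varies logarithmically, at the rate given by Eqs. (19) and (26).

## References

[1] N. Akino, F. Schmid, and M. P. Allen, Phys. Rev. E **63**, 041706 (2001); cond-mat/0101169.

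[2] S. Wolfsheimer, C. Tanase, K. Shundyak, R. van Roij, and T. Schilling, Phys. Rev. E **73**, 061703 (2006).

[3] J. Elgeti and F. Schmid, Eur. Phys. J. E **18**, 407 (2005).

[4] F. Schmid, G. Germano, S. Wolfsheimer, and T. Schilling, *Fluctuating Interfaces in Liquid Crystals*, arXiv:0810.4146.

[5] D. W. Berreman, Phys. Rev. Lett. **28**, 1683 (1972).

[6] J. Fukuda, M. Yoneya, and H. Yokoyama, Phys. Rev. Lett. **98**, 187803 (2007); **99**, 139902(E) (2007); J. Fukuda *et al.*, Phys. Rev. E **77**, 011702 (2008).

[7] A. Ajdari, L. Peliti, and J. Prost, Phys. Rev. Lett. **66**, 1481 (1991).

[8] H. Li and M. Kardar, Phys. Rev. Lett. **67**, 3275 (1991); Phys. Rev. A **46**, 6490 (1992).

[9] A. Boasso, C. D. Fosco, B. C. Guntsche, and F. D. Mazzitelli, arXiv:2605.17124.

[10] K. R. Mecke and S. Dietrich, Phys. Rev. E **59**, 6766 (1999).

[11] S. Weinberg, Physica A **96**, 327 (1979).

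[12] D. V. Vassilevich, Phys. Rep. **388**, 279 (2003); hep-th/0306138. The coefficient in Eq. (8) goes back to T. P. Branson and P. B. Gilkey, Commun. Partial Differ. Equ. **15**, 245 (1990).

[13] A. O. Parry, C. Rascón, and R. Evans, *The local structure factor near an interface; Beyond extended Capillary-Wave models*, arXiv:1510.00314.
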